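# Commensurability decides whether an Ising transition destroys superfluidity in a spin-orbit coupled Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Bose gas with dispersion minima at $\pm k$ has an Ising transition that has been predicted to destroy the superfluid stiffness $K$, however large. We solve a lattice model of this gas at large $K$. We prove that it reduces to the spin-1/2 XXZ chain, which places the transition at the Ising coupling $J_c\simeq\frac12e^{-Kk^2}$. A controlled expansion about this limit shows that the transition is first order, that vortices are not the cause, and that single-boson coherence is lost next to it. The stiffness collapses for almost every $k$. It survives when $k/\pi=p/n$ is rational, where the deconfined phase is a superfluid of $n$-boson composites. At $k=\pi/2$ we prove that the superfluid survives at every Ising coupling.

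---

Raman coupling and lattice shaking can both give cold bosons a dispersion with two degenerate minima [1,2]. Choosing one minimum breaks an Ising symmetry. In two dimensions, this ordering takes place inside a Berezinskii–Kosterlitz–Thouless (BKT) superfluid, and the two orders interact because the Ising order parameter sets the gradient of the superfluid phase.

Similar couplings occur in frustrated XY magnets. There, kinks on chiral domain walls carry fractional vorticity [3,4], and a renormalization group (RG) analysis at small pitch finds that vortices unbind on both sides of the chiral transition [5]. The vortex-free Lifshitz theory of such a transition has also been studied in quantum chains [6–8].

For the Bose gas, Yi-Thomas, Long, and Sau [9] introduced a lattice model and argued that vortices escape along domain walls. From simulations and a variational estimate, they predicted that the stiffness collapses near the Ising transition for any $k\notin2\pi\mathbb Z$, and that vortices make the transition first order. They noted that their numerics could not settle the regime of large stiffness.

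In this Letter, we determine the phase diagram in that regime (Table I). We first map the model onto a spin chain. We then use the chain to find the order of the transition and the fate of the vortices, which depends on the arithmetic of $k/\pi$. Finally, we give exact bounds at $k=\pi/2$ that rule out the predicted collapse there.

Theorems 1 and 2 are proved in the End Matter. The other results follow from an expansion in $e^{-Kk^2}$, with standard spin-wave and RG analysis. They are controlled as $K\to\infty$, but they are not mathematical proofs.

| Ising coupling | $k=\pi p/n$ in lowest terms | $k/\pi$ irrational, not Liouville |
|---|---|---|
| $J>J_c$ | ferromagnetic superfluid | ferromagnetic superfluid |
| $J=J_c$ | first order transition | first order transition |
| just below $J_c$ | $n$-boson superfluid, for $J/J_c>\cos(4\pi/n^2)$ | normal fluid |
| well below $J_c$ | two-mode superfluid | two-mode superfluid |

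TABLE I. Phases at large $K$ for fixed $0<k\le\pi/3$.

*Kinks as fractional charges.*—The model of Ref. [9] has an angle $\theta_i$ and a spin $\sigma_i=\pm1$ on each site of an $L\times L$ torus, with

$$
Z=\sum_\sigma\int d\theta\;e^{h\sum_i\sigma_i}\prod_{i,\mu}W(\theta_{i+\hat\mu}-\theta_i-k_\mu\sigma_i+\delta_\mu)\,e^{J\sigma_i\sigma_{i+\hat\mu}} . \tag{1}
$$

Here $(k_x,k_y)=(k,0)$, $J\ge0$, $\delta_\mu$ is a twist, and $h$ is a probe field. Reference [9] simulates $W(u)=e^{K\cos u}$. Except in Theorem 2, which covers both choices, we use the Villain weight $W(u)=\sum_{m\in\mathbb Z}e^{-K(u-2\pi m)^2/2}$ [10].

We follow the correlators $C_l(r)=\langle e^{il(\theta_0-\theta_r)}\rangle$ and the helicity modulus $\Upsilon_\mu=K^{-1}\partial^2f/\partial\delta_\mu^2$. The latter is evaluated at the twist that minimizes the free energy density $f$.

The curl of the argument of $W$ around a plaquette $p$ with lower left corner $i$ is $2kq_p$, where

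$$
q_p=s_p-\frac{\pi}{k}v_p,\qquad s_p=\frac{\sigma_{i+\hat y}-\sigma_i}{2},
$$

and $v_p$ is the integer vorticity. We call a plaquette with $s_p=\pm1$ a kink. A twist can be moved onto a seam, so it does not affect $f$ as $L\to\infty$, and we may integrate over it. The Gaussian integral over curl-free fields then gives [10]

$$
Z=Z_0\sum_{\sigma,v}t^{\,\mathcal E(q)}\,e^{J\sum\sigma\sigma+h\sum\sigma},\qquad t=e^{-Kk^2}, \tag{2}
$$

with $\sum_pv_p=0$. The spin-wave factor $Z_0$ has free energy density $f_0$. The Coulomb energy is

$$
\mathcal E(q)=2(q,A^{-1}q)=-2\sum_{p<p'}q_pq_{p'}R(p-p'), \tag{3}
$$

where $A=-\nabla^2$ is the lattice Laplacian. The function $R$ is the resistance of the square lattice [11], which increases with $|r_x|$ and $|r_y|$:

$$
R(1,0)=\tfrac12,\quad R(1,1)=\tfrac2\pi,\quad R(2,0)=2-\tfrac4\pi,\quad R(3,0)=\tfrac{17}2-\tfrac{24}\pi .
$$

*Limit of large stiffness.*—At $t=0$, each column of spins is uniform and may point either way. The cheapest excitation is an *elementary dipole*: two opposite kinks on adjacent plaquettes, with $\mathcal E=1$ and weight $t$.

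As usual for directed domain walls [12], we regard $y$ as imaginary time. A vertical dipole reverses one spin for one time step and only shifts the energy. A horizontal dipole exchanges two neighboring spins. This suggests the Hamiltonian $tH$, where

$$
H=-\frac12\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\gamma\,\sigma^z_j\sigma^z_{j+1}\right)-\tilde h\sum_j\sigma_j^z . \tag{4}
$$

The reduction is asymptotically exact, even with vortices and long-range forces included.

**Theorem 1.** *Fix $0<k<\pi/2$, $\gamma\ge0$, and $\tilde h$. Set $J=\gamma t/2$ and $h=\tilde ht$, and let $e(\gamma,\tilde h)$ be the ground state energy density of $H$. Then the infinite-volume free energy satisfies*

$$
\lim_{K\to\infty}\frac{f-f_0}{t}=e(\gamma,\tilde h)-1-\frac\gamma2 . \tag{5}
$$

Since $f$ is concave in $J$ and $h$, every limit of its derivatives lies between the one-sided derivatives given by Eq. (5). For $\gamma\ge1$ the polarized state minimizes every bond, so $e(\gamma,0)=-\gamma/2$. For $\gamma<1$ a state polarized along $x$ gives $e(\gamma,0)\le-1/2$.

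The Ising bond energy $\sum_\mu\langle\sigma_i\sigma_{i+\hat\mu}\rangle$ therefore tends to $2$ for $\gamma>1$, and is asymptotically at most $1$ for $\gamma<1$. For $\gamma<1$, $e$ is differentiable at $\tilde h=0$ [13], so the spontaneous magnetization tends to zero. The limiting model thus has a jump at

$$
J_c\simeq\tfrac12e^{-Kk^2}. \tag{6}
$$

*Order of the transition.*—The jump in Eq. (5) does not yet fix the order at finite $K$. At $\gamma=1$ the chain is an isotropic ferromagnet, and all magnetizations are degenerate. Small corrections select among them and can produce either a continuous or a first order transition [7]. We now calculate these corrections for $k\le\pi/3$.

Neutral clusters of charges are dilute, and they are short-lived compared with the time scale $1/t$ of the chain. Each cluster therefore adds $-t^{\mathcal E}$ times its ordered product of spin flips to the Hamiltonian. We classify all clusters with $\mathcal E<1.85$ in the End Matter. None contains a vortex, and up to a constant they give

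$$
H_{\rm eff}=-\sum_{j,d}\left[t_d(\sigma_j^+\sigma_{j+d}^-+{\rm h.c.})+J_d\,\sigma_j^z\sigma_{j+d}^z\right]-\sum_{j,a}w_a(O_{j,a}+{\rm h.c.})+O(t^{1.85}). \tag{7}
$$

Here $t_1\simeq t$, while $J_1-J$ and all couplings with $d\ge2$ are $O(t^{1.45})$. Each $O_{j,a}$ is a product of two $\sigma^+$ and two $\sigma^-$ on distinct sites. Each $w_a$ is a Boltzmann weight, and so is positive.

Four kinks $+-+-$ in a row cost

$$
\mathcal E=6R(1,0)-4R(2,0)+2R(3,0)=12-\frac{32}{\pi}\approx1.814 .
$$

At small $t$, the total amplitude $w=\sum_aw_a$ then obeys

$$
t^{1.82}<w<t^{1.45}. \tag{8}
$$

Near $\gamma=1$, we apply degenerate perturbation theory to the ferromagnetic multiplet, as in Ref. [7]. In a uniform product state with magnetization $m$, we have $|\langle\sigma^+\rangle|^2=(1-m^2)/4$. Up to a constant, the energy density is

$$
U(m)=(J_*-J)\,m^2-\frac w8(1-m^2)^2, \tag{9}
$$

where $J_*\simeq t/2$ collects all the two-spin terms.

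Three corrections to Eq. (9) must be compared with $w$:

- The omitted clusters contribute $O(t^{1.85})$.
- Second order perturbation theory at short wavelengths contributes $O(t^{2\times1.45}/t)=O(t^{1.9})$.
- The zero-point energy of the soft magnons is $O(w^{3/2}t^{-1/2})$.

By Eq. (8), all three are exponentially smaller than $w$.

The quartic coefficient in Eq. (9) is negative. At $J_c=J_*+w/8$,

$$
U(m)-U(0)=\frac w8\,m^2(1-m^2), \tag{10}
$$

so the magnetization jumps from $0$ to nearly $\pm1$. Fluctuations do not remove the barrier. The healing length is $\sqrt{t/w}$ and the healing time is $1/w$, so crossing the barrier costs an action of order $\sqrt{t/w}\gg1$. The paramagnetic susceptibility $\chi=1/U''(0)$ rises only to $4/w$.

This confirms the first order transition proposed in Ref. [9], but with a different mechanism. Equation (10) would be unchanged if vortices were forbidden.

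*Fate of the vortices.*—In the paramagnet, the chain is a Luttinger liquid with $\sigma^+\sim e^{i\vartheta}$, velocity $c=O(t)$, and Luttinger parameter [14]

$$
\kappa=\frac{\pi}{2\arccos(J/J_c)} . \tag{11}
$$

This holds for $1-J/J_c\gg w/t$. Closer to the transition, $\kappa^2=\pi^2t\chi/8$ saturates at $\pi^2t/2w$, which is exponentially large in $K$.

We represent the Coulomb interaction by a Gaussian field $\psi$ of covariance $KA^{-1}$, coupled as $e^{2ik(q,\psi)}$. A cluster with $\sum s_p=N$ and $\sum v_p=V$ becomes a vertex operator, and the long-distance action is

$$
\begin{aligned}
S=\int d^2r\,\Big\{&\frac{(\nabla\psi)^2}{2K}+\frac{\kappa}{2\pi}\Big[c(\partial_x\vartheta)^2+\frac{(\partial_y\vartheta)^2}{c}\Big]\\
&-\sum_{N,V}g_{NV}\cos\big[N\vartheta+2(kN-\pi V)\psi\big]\Big\}.
\end{aligned} \tag{12}
$$

The fugacities $g_{NV}$ are exponentially small in $K$.

Neutral dipoles also generate gradient couplings, such as $2ikt\,\sigma^z\partial_y\psi$. These change the quadratic form by a relative amount $O(\sqrt{Kt^2\chi})$. Because $\chi\le4/w$ and $w>t^{1.82}$, this amount vanishes as $K\to\infty$, all the way up to the transition. The scaling dimension of an $(N,V)$ defect is therefore

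$$
x_{NV}=\frac K\pi(kN-\pi V)^2+\frac{N^2}{4\kappa}, \tag{13}
$$

and the defect proliferates when $x_{NV}<2$.

To identify the phases, write $\theta=\varphi+2k\Phi$. The smooth phase $\varphi$ is dual to $\psi$, and $\Phi=\frac12\sum_{x'<x}\sigma_{x'}$ is dual to $\vartheta$. Since $e^{2\pi i\Phi}=(-1)^x$, the operator $e^{il\theta}$ contains all the harmonics

$$
e^{il\varphi+i(2kl+2\pi j)\Phi},\qquad j\in\mathbb Z .
$$

The phase of such a harmonic winds by $\pm2\pi(lV+jN)$ around an $(N,V)$ defect. When the defect proliferates, only harmonics with zero winding keep algebraic correlations. For coprime $N$ and $V$, this requires that $N$ divide $l$. We obtain four results.

(i) If no defect is relevant, both fields are gapless. This holds at $J=0$ for all large $K$. The paramagnet is then a two-mode superfluid, a phase absent from Ref. [9]. In it $C_1\sim r^{-\eta}$, with

$$
\eta=\frac1{2\pi K}+\frac{k^2}{\pi\arccos(J/J_c)} . \tag{14}
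$$

The exponent stays finite as $K\to\infty$.

(ii) Single-boson coherence is lost before the transition for every $k$. Equation (13) is a quadratic form of determinant $D=\pi K/4\kappa$. By Hermite's bound [15], its minimum over nonzero integer pairs is at most $\sqrt{4D/3}$. Some defect is thus relevant once $\kappa>\pi K/12$.

Defects with $|N|\le1$ are irrelevant at large $K$, so the minimizing defect has $|N|\ge2$. Hence $C_1$ decays exponentially at least in the window

$$
0<1-J/J_c\lesssim18/K^2 .
$$

(iii) Let $k=\pi p/n$ in lowest terms. The defect $(n,p)$ has dimension $n^2/4\kappa$, so the window is much wider:

$$
\cos\frac{4\pi}{n^2}<\frac J{J_c}<1 . \tag{15}
$$

This defect pins only $\vartheta$. Every defect that is not a multiple of it has $|kN-\pi V|\ge\pi/n$. Its dimension is at least $\pi K/n^2$ for any $\kappa$, and so it is irrelevant at large $K$.

The field $\psi$ therefore stays gapless, with its bare stiffness. In the window (15), $\Upsilon_\mu\simeq1$, and for every $J\ge0$,

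$$
|C_n(r)|\sim r^{-n^2/2\pi K}. \tag{16}
$$

Vortices do move freely along domain walls, as argued in Ref. [9]. However, $p$ vortices bound to $n$ kinks have no far flow field. They scramble $\theta$ by multiples of $2\pi/n$ and cannot relax a supercurrent.

(iv) Let $k/\pi$ be irrational. Take consecutive continued fraction convergents $p/n$ and $p'/n'$ with $n\le\sqrt{\pi K}<n'$. The pairs $(n,p)$ and $(n',p')$ form a basis of $\mathbb Z^2$, and both satisfy $|kN-\pi V|<\pi/n'$ [15]. Both therefore have

$$
x_{NV}<\frac{\pi K}{n'^2}+\frac{n'^2}{4\kappa},
$$

which is below $2$ once $\kappa>n'^2/4$.

Unless $k/\pi$ is a Liouville number, $n'$ is bounded by a power of $K$. Since $\kappa$ grows exponentially large, it passes this threshold before the first order transition. Both fields are then pinned and the stiffness vanishes. The collapse predicted in Ref. [9] thus occurs for almost every $k$.

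*Exact bounds at $k=\pi/2$.*—The $n$-boson superfluid is analogous to the paired phases of generalized XY models [16] and of Rashba bosons [17]. Correlation inequalities have been used to establish such a phase in the former [18]. At $k=\pi/2$ they apply to Eq. (1) itself, at all couplings.

Define the *reference model* as the ordinary XY model with bond weight $W(u)+W(u+\pi)$ and no Ising spins. Let $j_i=\sin(\theta_{i+\hat x}-\theta_i)$ be the Ising-odd bond current.

**Theorem 2.** *Let $k=\pi/2$ and $h=0$, let $L$ be divisible by 4, and let $W$ be the cosine or Villain weight. For all $K>0$ and $J\ge0$:*

*(a) The twist $\delta=0$ is optimal, $\Upsilon_\mu\ge\Upsilon_\mu^{\rm ref}$, and $|C_2(r)|\ge C_2^{\rm ref}(r)$.*

*(b) If $J<\min W/(84\max W)$, then $C_1(r)$ and $\langle\sigma_0\sigma_r\rangle$ decay exponentially, uniformly in $L$. If $J$ exceeds Onsager's critical coupling, $\sigma$ has long-range order.*

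*(c) $|C_1(r)|^2\le4\langle j_0j_r\rangle$.*

For the Villain weight, the reference model is exactly the Villain model for $2\theta$ at coupling $K/4$. At large coupling, its correlations are bounded below by a power law [19].

By (b) there is an Ising transition. By (a), pair coherence persists through it, and the helicity modulus never falls below that of this $J$-independent superfluid. By (c), single-boson correlations decay exponentially wherever current correlations do. The two orders are therefore tightly coupled, unlike in the trivially decoupled case $k=\pi$, and yet the stiffness does not collapse.

*Discussion.*—Loss of single-boson coherence and loss of stiffness are separate effects. At large $K$, the first accompanies the Ising transition for every $k$ that we have treated. The second fails on the dense set of rational $k/\pi$.

These results do not conflict with the data of Ref. [9]. Its detailed scan has $Kk^2\approx0.3$, where Eq. (13) makes the single kink $(1,0)$ relevant and gives the ordinary one-mode paramagnet. For the simulated value $k=\pi/10$, we predict a ten-boson superfluid within $0.8\%$ of $J_c$, but only for $K$ above at least $200/\pi$. The value $k=\pi/3$ should be easier to test, since its window is $0.17<J/J_c<1$.

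With the cosine weight, the kink energies change by a relative amount $O(k^2)$. Our expansion uses only strict inequalities between exponents, so we expect Table I to hold for that weight at small $k$. We have not treated the expansion for $\pi/3<k<\pi/2$, and a rigorous proof of the discontinuity at finite $K$ remains open.

## End Matter

*Proof of Theorem 1.*—We bound $Z/Z_0$ from both sides. We will use two consequences of the Cauchy–Schwarz inequality:

$$
\mathcal E(q)\ge\frac{2\|q\|^4}{(q,Aq)},\qquad\mathcal E(q)\ge\frac{q_p^2}{2}. \tag{A1}
$$

Let $P=1-A/8$. This is the transition matrix of a lazy random walk, so $0\le P\le1$ and $P^n(0,0)=O(1/n)$. Define

$$
G_\ell=\frac18\sum_{n=0}^{\ell}P^n,\qquad\mathcal E_\ell(q)=2(q,G_\ell q).
$$

The operator $G_\ell$ has range $\ell$ and increases to $A^{-1}$. Hence $\|q\|^2/4\le\mathcal E_\ell\le\mathcal E$.

A Fourier transform gives $\mathcal E_\ell=1-P^{\ell+1}(0,0)$ for an elementary dipole. We take $\ell=\lceil K^2\rceil$, so that its weight is $t'=t^{\mathcal E_\ell}=t[1+o(1)]$.

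**Step 1: other clusters are rare.** Group the charged plaquettes into clusters by joining those within distance $\ell$. The energy $\mathcal E_\ell$ is additive over clusters. Call a cluster *bad* unless it is an elementary dipole. Since $k<\pi/2$, every charged plaquette has $|q_p|\ge1$, with equality only for a kink without a vortex.

We claim that for some $\epsilon>0$ and all large $\ell$, every bad cluster has $\mathcal E_\ell\ge1+\epsilon$. This is immediate if $\|q\|^2\ge5$. Otherwise there are at most four charges, drawn from a finite set of values.

Suppose the claim fails along a sequence $\ell\to\infty$. Along a subsequence, the offending clusters consist of fixed shapes whose mutual distances diverge. For any fixed $\ell_0$, we eventually have $\mathcal E_\ell\ge\mathcal E_{\ell_0}$, and the right side is a sum over these shapes. Letting $\ell_0\to\infty$ shows that $\liminf\mathcal E_\ell$ is at least the sum of their energies $\mathcal E$. There are three cases:

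- A shape with net charge has $\mathcal E=\infty$, by recurrence of the walk.
- A neutral pair has $\mathcal E=2q_p^2R\ge1$, with equality only for an elementary dipole.
- On three or four sites, the adjacency matrix has norm at most $\sqrt2$ or $2$, respectively. Equation (A1) then gives $\mathcal E\ge6/(4+\sqrt2)>1$ or $\mathcal E\ge4/3$.

The sum exceeds 1 unless the whole cluster is one elementary dipole. This contradiction proves the claim.

Choose $\alpha>0$ with $\nu=(1-\alpha)(1+\epsilon)>1$. Bad clusters then satisfy $\mathcal E_\ell\ge\nu+\alpha\|q\|^2/4$. At most $(C\ell^2)^M$ supports of $M$ plaquettes contain a given plaquette. Summing also over the labels $(s_p,v_p)$, the total weight of bad clusters per plaquette is at most

$$
t^\nu\sum_{M\ge1}\left(C'\ell^2t^{\alpha/4}\right)^M=o(t). \tag{A2}
$$

**Step 2: upper bound.** Replace $\mathcal E$ by $\mathcal E_\ell$ in Eq. (2). A vertical dipole is removed by reversing one spin, which changes the Ising weight by a factor $e^{O(t)}$ and leaves the other clusters intact. Summing over vertical dipoles therefore gives a factor of at most $e^{L^2[t+o(t)]}$.

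Divide the lattice into vertical strips of fixed width $b$. Count horizontal dipoles that straddle two strips as bad, which adds $2t'/b$ to Eq. (A2). Bound by $e^J$ every vertical Ising factor and every Ising factor between strips.

Now fix the bad clusters, so that the strips decouple. Within one strip, define

$$
X=\sum_j(\sigma_j^+\sigma_{j+1}^-+{\rm h.c.}),\qquad Y=J\sum_j\sigma^z_j\sigma^z_{j+1}+h\sum_j\sigma_j^z .
$$

The transfer matrix from row $y$ to the next is bounded entrywise by $B_ye^{t'X}e^Y$. Here $B_y$ is the product of the $\sigma^\pm$ prescribed by the bad clusters, so $\|B_y\|\le1$. Each strip contributes at most $2^b\|e^{t'X}e^Y\|^L$.

Let $H_b$ be Eq. (4) on an open chain of $b$ sites, with ground state energy $E_b$. Since $t'X+Y=-tH_b+o(t)$, the norm is $1-tE_b+o(t)$. Summing over bad clusters and letting $L\to\infty$ gives

$$
\frac{f_0-f}{t}\le1+\frac\gamma2-\frac{E_b}{b}+O(1/b)+o(1).
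$$

We let $K\to\infty$ and then $b\to\infty$.

**Step 3: lower bound.** Tile the lattice with $\ell\times\ell$ squares, and set $r=\lceil K^{3/2}\rceil$. Keep only configurations in which each square has either no charges or one elementary dipole, farther than $r+2$ from its boundary.

By Thomson's principle, $\mathcal E(q)$ is the minimum of $2\|\xi\|^2$ over bond fields $\xi$ with curl $q$. For a dipole whose plaquettes share the bond $\beta$, use the trial field

$$
\xi=\pm(1-\nabla G_r\nabla^{T})\mathbf 1_\beta .
$$

It has the correct curl and is supported inside the square. A Fourier transform gives $2\|\xi\|^2=1+P^{2r+2}(0,0)$. The supports in different squares are disjoint, so each dipole can be assigned the weight $t^{1+O(1/r)}=t[1+o(1)]$.

Bound the Ising factors between neighboring columns of squares below by $e^{-J}$, at a cost $O(t/\ell)$ per site. The columns then decouple. Split the Ising weights of the top and bottom rows of each square evenly, so that its transfer matrix $T$ is symmetric. Because $t\ell^2\to0$ and $r/\ell\to0$, in operator norm

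$$
T=e^{J\ell^2}\left[1+t\ell(\ell-H_\ell)+o(t\ell^2)\right].
$$

The term $t\ell^2$ counts vertical dipoles. The trace of an even power of $T$ is at least that power of its largest eigenvalue. Hence

$$
\frac{f_0-f}{t}\ge1+\frac\gamma2-\frac{E_\ell}{\ell}-o(1).
$$

Since $E_\ell/\ell\to e$, this matches Step 2. ∎

*Classification of clusters.*—Here we derive Eq. (7). For $k\le\pi/3$, a plaquette with a vortex has $|q_p|\ge2$, so Eq. (A1) gives $\mathcal E\ge2$. For $M$ kinks with $B$ adjacent pairs, Eq. (A1) gives

$$
\mathcal E\ge\frac{M^2}{2M+B}. \tag{A3}
$$

Neutrality makes $M$ even. For $M\ge8$, we have $B\le2M$ and $\mathcal E\ge2$. For $M=6$, we have $B\le7$ and $\mathcal E\ge36/19>1.85$.

Clusters with $\mathcal E<1.85$ thus consist of two or four kinks. They have finitely many shapes, because two distant dipoles cost $\mathcal E\to2$ and a long dipole costs $\mathcal E\to\infty$.

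The virial corrections involve the interaction or overlap of two dipoles, or the Ising energy accumulated during one cluster. They are of order $t^2$, up to powers of $K$. Their long-range part is the gradient coupling discussed below Eq. (12).

Clusters that occupy at most three columns produce an operator on three spins. This operator conserves $\sum\sigma^z$ and is invariant under a global spin flip. It is also real and symmetric, by reflection in $y$. Conservation allows only the terms

$$
1,\quad\sigma_a^z,\quad\sigma_a^z\sigma_b^z,\quad\sigma_a^z\sigma_b^z\sigma_c^z,\quad\sigma_a^+\sigma_b^-,\quad\sigma_c^z\sigma_a^+\sigma_b^- .
$$

The other two conditions leave $1$, $\sigma_a^z\sigma_b^z$, and $\sigma_a^+\sigma_b^-+{\rm h.c.}$

A cluster that occupies four columns has one kink in each. It gives one of the terms $O_{j,a}$ or its conjugate.

It remains to bound the couplings. A dipole whose kinks are two or more columns apart costs at least $2R(2,0)=4-8/\pi>1.45$. Four kinks with $B\le3$ cost at least $16/11>1.45$. The only four-kink shape with $B=4$ is the $2\times2$ square. It costs $4-8/\pi$ with alternating signs, and more otherwise. This gives the bounds stated with Eqs. (7) and (8).

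*Proof of Theorem 2.*—We use two known inequalities for angles $\phi$ with weight $\exp\sum_aJ_a\cos(M_a\cdot\phi)$, where $J_a\ge0$ and the $M_a$ are integer vectors.

- Ginibre [20]: the functions $\cos(M\cdot\phi)$ have nonnegative means and covariances. Their means therefore increase with each $J_a$.
- Messager, Miracle-Solé, and Pfister [21]: inserting arbitrary phase shifts into the cosines of the weight cannot increase $\langle\cos(M\cdot\phi)\rangle$.

Ising spins are included as angles pinned to $\{0,\pi\}$ by an infinite $\cos2\phi$ term.

Shift $\theta_i\to\theta_i+\pi x_i/2$. A horizontal bond with angle difference $u$ now has weight $W(u)$ if $\sigma_i=1$, and $W(u+\pi)$ if $\sigma_i=-1$. For the cosine weight this is $e^{K\sigma_i\cos u}$, so both inequalities apply.

A Villain bond is the limit of $\mathcal N\to\infty$ cosine bonds of coupling $\mathcal NK$ in series, with $\sigma_i$ placed on one of them. The inequalities pass to this limit.

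**Part (a).** Place an auxiliary spin $\tau$ on each vertical bond, coupled in the same way as $\sigma$ and subject to a field $\lambda\ge0$. The original model has $\lambda=\infty$, and the reference model has $J=\lambda=0$. Ginibre's inequality gives the bound on $C_2$.

By the second inequality,

$$
\partial_J\ln\frac{Z(0)}{Z(\delta)}=\sum_{\langle ij\rangle}\left(\langle\sigma_i\sigma_j\rangle_0-\langle\sigma_i\sigma_j\rangle_\delta\right)\ge0,
$$

and likewise for $\partial_\lambda$. Therefore

$$
f(\delta)-f(0)\ge f_{\rm ref}(\delta)-f_{\rm ref}(0)\ge0 .
$$

The last step holds because the reference weight has nonnegative Fourier coefficients. Expanding to second order in $\delta$ gives the bound on $\Upsilon_\mu$.

**Part (b).** Switching off the coupling between $\sigma$ and $\theta$ can only lower $\langle\sigma_0\sigma_r\rangle$, and it leaves the Ising model. This proves the statement about long-range order.

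For small $J$, we use a random bond representation [22]. Let $\epsilon=\min W/\max W$. Write each vertical XY weight, and each Ising weight, as its minimum plus a remainder. Call the bond *open* when the remainder is chosen. Given the spins, these two kinds of bond open independently, with probabilities at most $1-\epsilon$ and $2J$.

Let an open XY bond link its two sites. Let an open Ising bond link all endpoints of the two horizontal bonds that carry its spins.

Take one linked component and one parity of $x$. Rotate by $\pi$ all sites of the component with that parity, and flip every $\sigma$ whose horizontal bond has a rotated endpoint. This preserves every horizontal weight and every open-bond weight. Hence $|C_1(r)|$ is at most the probability that $0$ and $r$ are linked. Likewise, $|\langle\sigma_0\sigma_r\rangle|$ is at most the probability that the even endpoints of their bonds are linked.

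A vertical run of linked sites has mean size at most $2/\epsilon$. Each site is touched by seven Ising bonds, and each of these adds at most three sites. A component is therefore dominated by a branching process with mean offspring at most

$$
\frac2\epsilon\times7\times3\times2J=\frac{84J}{\epsilon}<1 .
$$

The run and offspring distributions have exponential tails. The linking probability thus decays exponentially, uniformly in $L$.

**Part (c).** After the shift, $j_i=c_ic_{i+\hat x}+s_is_{i+\hat x}$, where $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$. Expanding the Boltzmann weight shows that every monomial in $c$, $s$, and $\sigma$ has nonnegative mean. Dropping the terms that contain $s$, and then applying Ginibre's inequality, gives

$$
\langle j_0j_r\rangle\ge\langle c_0c_{\hat x}c_rc_{r+\hat x}\rangle\ge\langle c_0c_r\rangle\langle c_{\hat x}c_{r+\hat x}\rangle=\tfrac14|C_1(r)|^2 . \qquad∎
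$$
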